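\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[The first section of a semistable sheaf]{The First Section of a Semistable Sheaf on $\PP^n$ and the Second Chern Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne proved that a stable rank two reflexive sheaf on $\PP^3$ with $c_1=0$ has a section in degree at most $\sqrt{3c_2}$. We find the analogous bound in every rank and dimension. A semistable reflexive sheaf of rank $r$ on $\PP^n$ with $c_1=0$ has a section in degree at most $7n\,r^{-1/(2n-2)}\sqrt{c_2}$, whatever its higher Chern classes are. Both exponents are optimal, and the best constant in place of $7n$ tends to $\sqrt2$ as $r\to\infty$. A bound of the same order holds on every smooth polarized variety of dimension $n\geq3$.
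\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq3$ and $r\geq2$ be integers. Let $E$ be a slope semistable reflexive sheaf of rank $r$ on the complex projective space $\PP^n$. Let $\alpha(E)$ denote the least integer $t$ with $H^0(E(t))\neq0$. In this paper, we determine how large $\alpha(E)$ can be in terms of the rank and the first two Chern classes. In the introduction, we assume that $c_1(E)=0$.
\medskip

The answer is classical for $n=3$ and $r=2$. Hartshorne \cite{H2} proved that $H^0(E(t))\neq0$ when $t>\sqrt{3c_2+1}-2$. Hartshorne and Hirschowitz \cite{HH} showed that general instanton bundles attain this bound. The theorem is a basic tool in the study of the genus of space curves.

Its proof uses the Riemann--Roch formula and the inequality $c_3\geq0$, which is special to rank two. In higher rank, $c_3$ can be of order $-c_2^2$, and then the Hilbert polynomial stays negative up to degrees of order $c_2^{2/3}$ (see Remark \ref{rr}). For $n>3$, more Chern classes and more cohomology groups intervene. Elencwajg and Forster \cite{EF} bounded the cohomology of a vector bundle in terms of $c_1$, $c_2$ and the splitting type, which gives some bound on $\alpha(E)$. To our knowledge, it has remained open whether the order $\sqrt{c_2}$ persists in all ranks and dimensions.
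\medskip

First, in Theorem \ref{main}, we prove that
$$\alpha(E)\leq 7n\,r^{-\frac1{2n-2}}\sqrt{c_2}.$$
Corollary \ref{variety} extends this estimate, up to an additive constant, to any smooth polarized variety. For fixed rank, a twist of the same order is generically generated by its sections (Corollary \ref{generated}).
\medskip

Second, we show that the estimate has the correct shape. Let $\kappa(n,r)$ be the supremum of $\alpha(E)^2/c_2$. By Theorems \ref{main}, \ref{limsup} and \ref{sharp},
$$\frac1{4n}\leq r^{\frac1{n-1}}\kappa(n,r)\leq49n^2\qquad\text{and}\qquad\lim_{r\to\infty}r^{\frac1{n-1}}\kappa(n,r)=2.$$
The restriction of $E$ to a general plane has sections in degree about $\sqrt{2c_2/r}$. Thus, in large rank, the first section of $E$ can appear much later than that of its restriction. We do not compute $\kappa(n,r)$ for a fixed $r$, and for $(n,r)=(3,2)$ Hartshorne's constant is better than ours.
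\medskip

The upper bounds are proved in three steps.
\begin{enumerate}
\item On a general plane, we show that first cohomology in very negative degrees comes from torsion quotients of $E^\vee$ supported on curves of small degree. These quotients form a canonical filtration.
\item We lift sufficiently many terms of this filtration to $\PP^n$. Each lift gives a modification of $E$ along a hypersurface.
\item We balance the degree of the hypersurface against the cohomology that the modification removes.
\end{enumerate}

These steps have well-known antecedents. The first uses Bogomolov's inequality as in Reider's method \cite{Re}. It is an elementary form of the principle that large Bridgeland walls on $\PP^2$ come only from subobjects of small rank; see \cite[\S9]{ABCH} for ideal sheaves and \cite{CH} for higher rank. The second is the differential argument behind the Grauert--M\"ulich theorem and Laudal's lifting lemma \cite{La}. The third extends Hartshorne's reduction step for an unstable plane \cite{H1}. Our examples use Hirschowitz's m\'ethode d'Horace \cite{Hi}.
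\medskip

The paper is arranged as follows. In \S\ref{s-prelim}, we fix notation and collect standard estimates. In \S\ref{s-plane}, we construct the filtration on $\PP^2$, and in \S\ref{s-lift}, we lift it. In \S\ref{s-sections}, we prove the uniform bound and its corollaries. In \S\ref{s-limit}, we obtain the asymptotic constant. Finally, in \S\ref{s-examples}, we construct sheaves that show sharpness.

\section{Preliminaries on reflexive sheaves}\label{s-prelim}

In this section, we recall the facts about semistable sheaves that we need. A general reference is \cite{HL}.

\begin{notation}
We identify Chern classes on projective space with numbers. For a torsion-free sheaf $E$ of rank $r$, put
$$\mu(E)=\frac{c_1(E)}r,\qquad\delta(E)=\frac{c_1(E)^2}{2r}-\ch_2(E),\qquad\varphi(E)=h^0(E)-h^1(E).$$
The numbers $\delta(E)$ and $\alpha(E)+\mu(E)$ are invariant under twisting, and $\delta=c_2$ when $c_1=0$. The {\em splitting type} of $E$ is the list of degrees of the summands of its restriction to a general line. We write $x_+=\max(x,0)$. Semistability always refers to the slope $\mu$.
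\end{notation}

We use the following results, which hold over any algebraically closed field of characteristic zero.
\begin{itemize}
\item A reflexive sheaf on $\PP^n$, $n\geq2$, is locally free outside codimension three. Its restriction to a general hyperplane is reflexive. Its sufficiently negative twists have $H^0=H^1=0$.
\item (Bogomolov \cite[Theorem 7.3.1]{HL}) A semistable torsion-free sheaf has $\delta\geq0$. Hence, if $G$ is torsion-free and $\mu_i$ are its Harder--Narasimhan slopes, repeated according to rank, then $2\ch_2(G)\leq\sum\mu_i^2$.
\item (Grauert--M\"ulich \cite[Theorem 3.1.2]{HL}) Consecutive entries in the ordered splitting type of a semistable torsion-free sheaf differ by at most one. In particular, all entries lie within $r$ of $\mu$.
\item (\cite[Lemma 3.2.2]{HL}) Pull-back by a finite surjective morphism of smooth projective varieties preserves semistability.
\end{itemize}

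\begin{lemma}\label{upper}
If $G$ is torsion-free on $\PP^n$ with splitting type $(g_i)$, then $h^0(G)\leq\sum h^0(\OO_{\PP^n}(g_i))$.
\end{lemma}

\begin{proof}
For $n\geq2$ and a general hyperplane $H$, the sheaf $G|_H$ is torsion-free with the same splitting type. We have $h^0(G(y))-h^0(G(y-1))\leq h^0(G|_H(y))$, with equality for line bundles. Sum over $y\leq0$ and induct on $n$.
\end{proof}

\begin{lemma}\label{lower}
Let $E$ be reflexive on $\PP^n$, $n\geq3$, and let $\Pi$ be a general plane. Then
$$h^0(E(t))\geq\varphi(E(t))\geq\sum_{y\leq t}\binom{t-y+n-3}{n-3}\varphi(E|_\Pi(y)).$$
\end{lemma}

\begin{proof}
For a general hyperplane $H$, the first six terms of the cohomology sequence of $0\to E(y-1)\to E(y)\to E|_H(y)\to0$ give
$$\varphi(E(y))-\varphi(E(y-1))\geq\varphi(E|_H(y)).$$
All three numbers vanish for $y\ll0$. Sum over $y\leq t$, and repeat on $H$ if $n>3$.
\end{proof}

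The next lemma will let us discard terms of lower order.

\begin{lemma}\label{scale}
Let $\pi_k:\PP^n\to\PP^n$ raise each coordinate to the $k$-th power. If $E$ is semistable and reflexive, then so is $\pi_k^*E$, and
$$\alpha(\pi_k^*E)=k\alpha(E),\qquad\mu(\pi_k^*E)=k\mu(E),\qquad\delta(\pi_k^*E)=k^2\delta(E).$$
\end{lemma}

\begin{proof}
Since $\pi_k$ is finite and flat, only the formula for $\alpha$ needs an argument. The sheaf $\pi_{k*}\OO(t)$ is a sum of line bundles whose largest degree is $\lfloor t/k\rfloor$. By the projection formula, $(\pi_k^*E)(t)$ has a section if and only if $\lfloor t/k\rfloor\geq\alpha(E)$.
\end{proof}

Taking $k$ divisible by $r$ and twisting, we see that
$$\kappa(n,r)=\sup\frac{(\alpha(E)+\mu(E))^2}{\delta(E)},$$
where $E$ ranges over all semistable reflexive sheaves of rank $r$ with $\delta(E)>0$. Note that semistability implies $\alpha(E)+\mu(E)\geq0$.

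\section{Unstable curves of a bundle on $\PP^2$}\label{s-plane}

In this section, we attach a filtration with torsion quotients to a bundle on the plane and estimate the cohomology of its terms. The ground field is algebraically closed of characteristic zero.

\begin{notation}\label{data}
Let $F$ be a vector bundle of rank $r$ on $\PP^2$ and put $c=-\ch_2(F)$. Let $b\geq1$ be an integer such that the splitting type $(f_i)$ of $F$ lies in $[-b,b]$. Fix an integer $\gamma$ with
$$\gamma^2\geq c,\qquad\gamma\geq4rb.$$
For a subsheaf $A\subset F$ of rank $r$, put $j(A)=c_1(F/A)\geq0$.
\end{notation}

Let $(a_i)$ be the splitting type of $A$. When both types are ordered, we have $a_i\leq f_i$ and $\sum(f_i-a_i)=j(A)$. Hence $a_i\leq b$ and $\sum|a_i|\leq j(A)+rb$. By Riemann--Roch,
$$\chi(A(m))=\sum\chi(\OO(a_i+m))-\tfrac12\sum a_i^2+\ch_2(A).$$
Every line bundle on $\PP^2$ has $h^0\leq\chi$. Therefore, Lemma \ref{upper} gives
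\begin{equation}\label{defect}
h^0(A(m))-\chi(A(m))\leq\tfrac12(j(A)+rb)^2-\ch_2(A)\quad\text{for all }m.
\end{equation}
Taking $m\gg0$ shows that the right-hand side is non-negative.

\begin{definition}
A {\em modification} is a subsheaf $A\subset F$ of rank $r$ with $j(A)\leq\gamma$. For a real number $s\geq8\gamma$, its {\em weight} is
$$w_s(A)=\ch_2(A)+c-s\,j(A).$$
We call $A$ {\em $s$-optimal} if no modification has larger weight.
\end{definition}

For every modification, \eqref{defect} gives
\begin{equation}\label{size}
\ch_2(A)+c\leq c+\tfrac12(j(A)+rb)^2<2\gamma^2.
\end{equation}
Since $2\ch_2(A)$ is an integer, optimal modifications exist. Since $w_s(F)=0$, an $s$-optimal $A$ satisfies
\begin{equation}\label{small}
j(A)<\frac{2\gamma^2}s\leq\frac\gamma4,\qquad\ch_2(A)\geq-\gamma^2.
\end{equation}
It is locally free, since otherwise its double dual would have larger weight. In particular, $F/A$ is zero or pure of dimension one.

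\begin{lemma}\label{filtration}
There is a largest $s$-optimal modification $A_s$, and $A_u\subset A_s$ for $8\gamma\leq u\leq s$. The non-increasing function $j(s)=j(A_s)$ satisfies $w_s(A_s)=\int_s^\infty j(v)\,dv$. Consequently,
\begin{equation}\label{area}
s\,j(s)+\int_s^\infty j(v)\,dv\leq c+\tfrac12(j(s)+rb)^2<2\gamma^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be $u$-optimal and let $A'$ be $s$-optimal. By \eqref{small}, both $A\cap A'$ and $A+A'$ are modifications. Additivity of the Chern character gives
$$w_u(A\cap A')+w_s(A+A')=w_u(A)+w_s(A')+(s-u)\bigl(j(A')-j(A+A')\bigr).$$
The last term is non-negative, so $A+A'$ is $s$-optimal. This proves the first assertion.

The function $s\mapsto w_s(A_s)$ is the maximum of finitely many affine functions. Its derivative is $-j(s)$ outside a finite set, and it vanishes for $s\gg0$. This gives the integral formula, and \eqref{area} follows from \eqref{size}.
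\end{proof}

\begin{proposition}\label{vanishing}
$H^1(A_s^\vee(-m))=0$ for every integer $m\geq s+\gamma$.
\end{proposition}

\begin{proof}
Suppose that there is a non-split extension
$$0\to\OO(-m)\to G\to A_s\to0.$$
Let $\mu_1,\dots,\mu_{r+1}$ be the Harder--Narasimhan slopes of $G$. Every subsheaf of $F$, and hence every subsheaf of $G$, has degree at most $\sum(f_i)_+\leq rb$. This bounds the sum of the positive $\mu_i$. Therefore,
$$\sum|\mu_i|\leq2\sum(f_i)_+-c_1(G)=m+j(s)+\sum|f_i|\leq m+\frac\gamma2.$$
By Bogomolov's inequality and \eqref{small}, we have $\sum\mu_i^2\geq m^2-2\gamma^2$. As $m\geq9\gamma$, it follows that
$$e:=\max|\mu_i|\geq\frac{m^2-2\gamma^2}{m+\gamma/2}>m-\frac{3\gamma}4.$$
Now $e>rb$ and $2e>\sum|\mu_i|$. Thus the last Harder--Narasimhan factor of $G$ has rank one and slope $-e$. Write it as $\cI_Z(-e)$ with $Z$ finite.

The splitting type of $A_s$ lies in $[-\gamma/2,\gamma/2]$, so $\Hom(A_s,\cI_Z(-e))=0$. Hence the composition $\OO(-m)\to\cI_Z(-e)$ is non-zero. It is not an isomorphism, because the extension does not split. Its cokernel $Q$ is therefore a torsion quotient of $A_s$ of degree $q=m-e$, where
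$$0<q<\frac{3\gamma}4,\qquad-\ch_2(Q)\geq\frac{m^2-e^2}2=q\Bigl(m-\frac q2\Bigr)>sq.$$
The kernel of $A_s\to Q$ is a modification of larger weight than $A_s$. This is a contradiction.
\end{proof}

\begin{proposition}\label{phi}
Let $s\geq8\gamma$.
\begin{enumerate}
\item[(a)] For every integer $y$, we have $\varphi(A_s^\vee(y))\geq r\,h^0(\OO_{\PP^2}(y-b))-2\gamma^2$.
\item[(b)] For every integer $m\geq10\gamma$, we have
$$\varphi(A_s^\vee(-m))\geq-\int_{m-2\gamma}^\infty(j(v)-j(s))_+\,dv.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Serre duality,
$$\varphi(A_s^\vee(y))=\chi(A_s(-y-3))-h^0(A_s(-y-3)).$$
This is at least $-2\gamma^2$ by \eqref{defect} and \eqref{small}, which settles the case $y<b$. If $y\geq b$, then $h^0(A_s(-y-3))=0$, so $\varphi(A_s^\vee(y))=\chi(A_s^\vee(y))$. The bundle $A_s^\vee(b)$ has $c_1\geq0$ and $\ch_2\geq-\gamma^2-rb^2/2\geq-2\gamma^2$. The claim follows from Riemann--Roch.

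(b) It suffices to bound $h^1(A_s^\vee(-m))$ by the integral. Put $u=m-\gamma$. By Proposition \ref{vanishing}, we may assume that $u<s$. Let $T=A_s/A_u$. Since $\Ext^1(A_u,\OO(-m))=0$, we have
$$h^1(A_s^\vee(-m))\leq\dim\Ext^1(T,\OO(-m))=h^1(T(m-3))\leq h^1(T(u-\gamma)).$$
The last inequality holds because $T$ has dimension at most one and $m-3\geq u-\gamma$.

We claim that $H^0(T(u-\gamma))=0$. By purity, a non-zero section gives an inclusion $\OO_C(\gamma-u)\subset T$, where $C$ is a curve of degree $0<q<\gamma/4$. Its preimage $A'\subset A_s$ satisfies
$$w_u(A')-w_u(A_u)=q\Bigl(\gamma-\frac q2\Bigr)>0,$$
which is impossible. Therefore,
\begin{align*}
h^1(T(u-\gamma))&=-\chi(T(u-\gamma))\leq w_u(A_u)-w_u(A_s)+\gamma\,c_1(T)\\
&=\int_u^s(j(v)-j(s))\,dv+\gamma\,(j(u)-j(s)).
\end{align*}
Since $j$ is non-increasing, the last expression is at most $\int_{u-\gamma}^s(j(v)-j(s))\,dv$.
\end{proof}

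We call $s\geq8\gamma$ {\em regular} if $j(s)=j(s+2)$.

\begin{lemma}\label{regular}
Every interval $[u,u+\gamma]$ with $u\geq8\gamma$ contains a regular value. If $s$ is regular, then $\Hom(A_s,(F/A_s)(1))=0$.
\end{lemma}

\begin{proof}
The integers $j(u+2i)$ are non-increasing and lie in $[0,\gamma/4)$. Hence $u+2i$ is regular for some $0\leq i\leq\gamma/4$.

If $s$ is regular, then the inclusion of vector bundles $A_s\subset A_{s+2}$ is an equality. Let $Q$ be the image of a non-zero map $A_s\to(F/A_s)(1)$. By purity, its degree $q$ satisfies $0<q\leq j(s)$. Comparing the $s$-weights of $A_s$ and of the kernel of $A_s\to Q$, we find that $-\ch_2(Q)-sq\leq0$. Comparing the $(s+2)$-weights of $A_s$ and of the preimage of $Q(-1)$ in $F$, we find that $\ch_2(Q)+(s+1)q\leq0$. Adding these inequalities gives $q\leq0$, a contradiction.
\end{proof}

\section{Lifting unstable curves to hypersurfaces}\label{s-lift}

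In this section, we show that the regular terms of the filtration on a general plane come from $\PP^n$.

\begin{notation}\label{global}
Let $E$ be a reflexive sheaf of rank $r$ on $\PP^n$, $n\geq3$, not necessarily semistable. Let $b\geq1$ be an integer such that the splitting type of $E$ lies in $[-b,b]$. Put $c=-\ch_2(E)$ and fix an integer $\gamma$ with
$$\gamma^2\geq c,\qquad\gamma\geq\max(4rb,n).$$
Let $\mathbb G$ be the Grassmannian of planes, with function field $K$. Let $I\subset\PP^n\times\mathbb G$ be the incidence variety, with projection $p:I\to\PP^n$. Let $\Pi\cong\PP^2_K$ be the generic fiber of $I\to\mathbb G$.

The sheaf $F=(p^*E^\vee)|_\Pi$ is locally free, and over $\overline K$ it satisfies the conditions of Notation \ref{data}. We define $A_s$ and $j(s)$ using this bundle. By uniqueness, $A_s$ is Galois invariant, so it is defined over $K$.
\end{notation}

\begin{proposition}\label{lift}
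If $s$ is regular, then there is a reflexive subsheaf $E_s\subset E(j(s))$ whose pull-back to $\Pi$ is $A_s^\vee$.
\end{proposition}

\begin{proof}
The sheaf $p^*E^\vee$ has a canonical connection along the fibers of $p$. It induces an $\OO_\Pi$-linear map
$$A_s\to(F/A_s)\otimes\Omega_{I/\PP^n}|_\Pi.$$
We have $\Omega_{I/\PP^n}|_\Pi\cong T_\Pi(-1)^{\oplus(n-2)}$. Moreover, $T_\Pi(-1)\cong\Omega_\Pi(2)$ is a subbundle of $\OO_\Pi(1)^{\oplus3}$. Hence the target embeds in a sum of copies of $(F/A_s)(1)$. By Lemma \ref{regular}, the map vanishes. In other words, the connection preserves $A_s$.

Let $y$ be a generic point of the support of $F/A_s$ and put $x=p(y)$. By flatness, $x$ has codimension at most one. Since $p$ is a Grassmann bundle, $\OO_y$ is a localization of a polynomial ring $\OO_x[z_1,\dots,z_d]$. The intersection of $(A_s)_y$ with $E^\vee_x[z_1,\dots,z_d]$ is a submodule preserved by every $\partial/\partial z_i$. By Taylor's formula, it contains the coefficients of each of its elements. Therefore,
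$$(A_s)_y=N_x\otimes_{\OO_x}\OO_y$$
for a proper submodule $N_x\subset E_x^\vee$ of full rank. In particular, $x$ is the generic point of a hypersurface. The preimage of this hypersurface is irreducible, so $x$ determines $y$.

Let $N\subset E^\vee$ be the subsheaf of sections that lie in $N_x$ at each of these finitely many points. The quotient $E^\vee/N$ is zero or pure of codimension one, so $N$ is reflexive. The vector bundles $(p^*N)|_\Pi$ and $A_s$ agree in codimension one, and hence are equal.

In particular, $c_1(E^\vee/N)=j(s)$. By purity, the equation of the divisor of $E^\vee/N$, a form of degree $j(s)$, annihilates this sheaf. We obtain an inclusion $E^\vee(-j(s))\subset N$. Dualize it and take $E_s=N^\vee$.
\end{proof}

\section{The existence of sections}\label{s-sections}

In this section, we prove the uniform bound. We keep Notation \ref{global} and from now on put
$$R=r^{1/(n-1)}.$$

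\begin{proposition}\label{count}
Let $s$ be regular and let $t\geq b+j(s)$ be an integer. Then
\begin{align*}
(n-2)!\,h^0(E(t))\geq{}&\frac{r\,(t-b-j(s))^n}{n(n-1)}-2\gamma^2(t+11\gamma)^{n-2}\\
&-\int_{8\gamma}^s(j(v)-j(s))\,(t+v+3\gamma)^{n-2}\,dv.
\end{align*}
\end{proposition}

\begin{proof}
Put $t'=t-j(s)$. By Proposition \ref{lift}, $h^0(E(t))\geq h^0(E_s(t'))$. On a general plane, the twists of $E_s$ have the same cohomological dimensions as those of $A_s^\vee$. We apply Lemma \ref{lower}, using Proposition \ref{phi}(a) for $y>-10\gamma$ and Proposition \ref{phi}(b) for $y\leq-10\gamma$.

The positive terms add up to
$$r\binom{t'-b+n}n\geq\frac{r(t'-b)^n}{n!}.$$
Since $\gamma\geq n$, the coefficient of $-2\gamma^2$ is
$$\sum_{-10\gamma<y\leq t'}\binom{t'-y+n-3}{n-3}\leq\frac{(t+11\gamma)^{n-2}}{(n-2)!}.$$
After interchanging the sum and the integral, the coefficient of $-(j(v)-j(s))_+$ is
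$$\sum_{10\gamma\leq m\leq v+2\gamma}\binom{t'+m+n-3}{n-3}\leq\frac{(t+v+3\gamma)^{n-2}}{(n-2)!}.$$
The proposition follows.
\end{proof}

\begin{proposition}\label{bounded}
$\alpha(E)\leq7n\gamma/\sqrt R$.
\end{proposition}

\begin{proof}
Write $t=\alpha(E)-1$ in the form $(\tau+\frac12)\gamma/\sqrt R$. Since $\gamma/\sqrt R\geq1$, it suffices to prove that $\tau<6n$. Suppose not. Choose a regular $s$ between $8\gamma\sqrt R$ and $9\gamma\sqrt R$. Both $b$ and $j(s)$ are at most $\gamma/(4\sqrt R)$, so
$$t-b-j(s)\geq\tau\gamma/\sqrt R.$$
The numbers $t+11\gamma$ and $t+s+3\gamma$ are at most $(\tau+13)\gamma\sqrt R$. By \eqref{area}, the integral of $j$ is less than $2\gamma^2$. As $h^0(E(t))=0$, Proposition \ref{count} gives
$$r\Bigl(\frac{\tau\gamma}{\sqrt R}\Bigr)^n\leq4n(n-1)\gamma^2\bigl((\tau+13)\gamma\sqrt R\bigr)^{n-2}.$$
The powers of $\gamma$ and $R$ cancel, and we obtain
$$\tau^2\leq4n^2\Bigl(1+\frac{13}\tau\Bigr)^{n}\leq4n^2\exp(13/6)<36n^2.$$
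This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Every semistable reflexive sheaf $E$ of rank $r\geq2$ on $\PP^n$, $n\geq3$, satisfies
$$\alpha(E)+\mu(E)\leq7n\,r^{-\frac1{2n-2}}\sqrt{\delta(E)}.$$
\end{theorem}

\begin{proof}
Let $k$ be divisible by $r$. The semistable sheaf $(\pi_k^*E)(-k\mu(E))$ has $c_1=0$ and $c=k^2\delta(E)$. By the Grauert--M\"ulich theorem, we may take $b=r$ and $\gamma=\lceil k\sqrt{\delta(E)}\rceil+4r^2+n$. Lemma \ref{scale} and Proposition \ref{bounded} give $k(\alpha(E)+\mu(E))\leq7n\gamma/\sqrt R$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{corollary}\label{generated}
There is a constant $C(n,r)$ with the following property. If $E$ is semistable and reflexive of rank $r$ on $\PP^n$ and
$$t+\mu(E)\geq C(n,r)\bigl(\sqrt{\delta(E)}+1\bigr),$$
then the global sections of $E(t)$ generate it at a general point.
\end{corollary}

\begin{proof}
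Twist so that $0\leq\mu(E)<1$. Then $c\leq\delta(E)$, and we may take $b=r+1$ and $\gamma=\lceil\sqrt{\delta(E)}\rceil+4rb+n$. Choose a regular $s\in[8\gamma,9\gamma]$. For $t\geq\gamma$, Proposition \ref{count} gives
$$n!\,h^0(E(t))\geq r(t-\gamma)^n-4n(n-1)\gamma^2(t+12\gamma)^{n-2}.$$
By Lemma \ref{upper}, a subsheaf of $E(t)$ of rank less than $r$ has at most $(r-1)(t+2\gamma)^n/n!$ independent sections. This is smaller than $h^0(E(t))$ once $t/\gamma$ exceeds a constant depending only on $n$ and $r$.
\end{proof}

\begin{corollary}\label{variety}
Let $X$ be a smooth complex projective variety of dimension $n\geq3$. Let $H$ be a very ample divisor and put $d=H^n$. Fix a rank $r$ and a first Chern class. There is a constant $C$ such that every $\mu_H$-semistable reflexive sheaf $E$ with these invariants has $H^0(E(tH))\neq0$ for some
$$t\leq7n\,(rd)^{-\frac1{2n-2}}\sqrt{(c_2(E)\cdot H^{n-2})_+}+C.$$
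\end{corollary}

\begin{proof}
Choose a finite morphism $\pi:X\to\PP^n$ with $\pi^*\OO(1)=\OO(H)$. The sheaf $\pi_*E$ is reflexive of rank $rd$. By Grothendieck--Riemann--Roch, both $c_1(\pi_*E)$ and $\ch_2(\pi_*E)+c_2(E)\cdot H^{n-2}$ are independent of $E$. By Proposition \ref{bounded}, it suffices to bound the splitting type of $\pi_*E$.

Choose $e$ such that $(\pi_*\OO_X)(e)$ is globally generated. Let $B$ be the maximal destabilizing subsheaf of $\pi_*E$. The $\pi_*\OO_X$-submodule generated by $B$ is $\pi_*E_1$ for some $E_1\subset E$. It is a quotient of a sum of copies of $B(-e)$. Since $\mu(\pi_*E_1)$ is an increasing affine function of $\mu_H(E_1)$, we get
$$\mu(B)-e\leq\mu(\pi_*E_1)\leq\mu(\pi_*E).$$
The Grauert--M\"ulich theorem, applied to the Harder--Narasimhan factors of $\pi_*E$, now bounds the splitting type from above. Its sum is fixed, so it is also bounded from below.
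\end{proof}

\section{The constant in large rank}\label{s-limit}

The proof of Theorem \ref{main} uses a single term of the filtration. In this section, we use all of its terms. We begin with the extremal problem that arises in the limit.

\begin{lemma}\label{calculus}
Let $\psi:(0,\infty)\to[0,\infty)$ be non-increasing and integrable. Suppose that
\begin{equation}\label{limit}
(1-\psi(\sigma))_+^n\leq n(n-1)\int_0^\sigma(\psi(v)-\psi(\sigma))\,v^{n-2}\,dv
\end{equation}
at every point $\sigma$ where $\psi$ is continuous. Then $\int_0^\infty\psi\geq\frac12$.
\end{lemma}

\begin{proof}
For $u>0$, let $x(u)$ be the length of the interval $\{\psi>u\}$. The function $x$ is non-increasing and $\int x=\int\psi$. Put
$$g(J)=\int_J^\infty x(u)^{n-1}\,du=(n-1)\int_0^\infty(\psi(v)-J)_+\,v^{n-2}\,dv.$$
This is finite and continuous for $J>0$. We claim that
\begin{equation}\label{tails}
n\,g(J)\geq(1-J)_+^n\quad\text{for all }J>0.
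\end{equation}
By \eqref{limit}, the inequality holds at the values taken by $\psi$ at its continuity points, and hence at their limits. Letting $\sigma\to0$ in \eqref{limit} shows that $\psi(0+)\geq1$. Also, $\psi$ tends to zero at infinity. Thus any remaining $J\in(0,1)$ lies in a jump interval $(\psi(\sigma+),\psi(\sigma-))$. On this interval $g$ is affine and $(1-J)_+^n$ is convex, and the inequality holds at both endpoints. This proves \eqref{tails}.

Let $x_0(u)=(1-u)_+$ and $x_1(u)=x(u)+\epsilon\exp(-u)$, where $\epsilon>0$. By \eqref{tails}, we have $\int_J^\infty(x_0^{n-1}-x_1^{n-1})\leq0$ for every $J>0$. Convexity of the $(n-1)$-st power gives
$$x_0-x_1\leq\frac{x_0^{n-1}-x_1^{n-1}}{(n-1)\,x_1^{n-2}}.$$
The weight $x_1^{2-n}$ is positive and non-decreasing. It is therefore a positive superposition of characteristic functions of right half-lines. Hence the right-hand side has non-positive integral over each $[J,\infty)$. Letting $J\to0$, we conclude that $\frac12=\int x_0\leq\int\psi+\epsilon$.
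\end{proof}

\begin{theorem}\label{limsup}
For every $n\geq3$, we have $\limsup_{r\to\infty}r^{1/(n-1)}\kappa(n,r)\leq2$.
\end{theorem}

\begin{proof}
Otherwise, there are a number $\lambda>2$ and semistable reflexive sheaves of ranks $r\to\infty$ with $(\alpha+\mu)^2>\lambda\delta/R>0$. By Lemma \ref{scale}, we may assume that each of them has $c_1=0$ and $c=\delta\geq r^{10}$. Put
$$b=r,\qquad\gamma=\lceil\sqrt c\,\rceil,\qquad t=\lfloor\sqrt{\lambda c/R}\rfloor.$$
For large $r$, the conditions of Notation \ref{global} hold. We have $t<\alpha$, and
$$\frac c{Rt^2}\to\frac1\lambda,\qquad\frac{\gamma^2}{Rt^2}\to\frac1\lambda,\qquad\frac\gamma{Rt}\to0,\qquad\frac{rb}t\to0.$$
Define $\psi_r(v)=j(Rtv)/t$ for $v\geq v_r=8\gamma/(Rt)$. Dividing \eqref{area} by $Rt^2$ gives, for large $r$,
\begin{equation}\label{scaled}
v\,\psi_r(v)+\int_v^\infty\psi_r\leq\frac c{Rt^2}+\frac{(\psi_r(v)+rb/t)^2}{2R}<1.
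\end{equation}
In particular, $\psi_r(v)\leq1/v$. By Helly's selection theorem, a subsequence converges pointwise to a non-increasing function $\psi$ on $(0,\infty)$. For fixed $v$, the middle term of \eqref{scaled} tends to $1/\lambda$. By Fatou's lemma,
$$\int_0^\infty\psi\leq\frac1\lambda<\frac12.$$

We now verify \eqref{limit}. Let $\sigma$ be a continuity point with $\psi(\sigma)<1$. By Lemma \ref{regular}, there are $\sigma_r\to\sigma$ such that $Rt\sigma_r$ is regular. Monotonicity implies that $\psi_r(\sigma_r)\to\psi(\sigma)$. Apply Proposition \ref{count} with $s=Rt\sigma_r$ and divide by $rt^n=R^{n-1}t^n$. The term $2\gamma^2(t+11\gamma)^{n-2}$ contributes $O(R^{1-n/2})$, which tends to zero because $n\geq3$. We obtain
$$\frac{(1-\psi(\sigma))^n}{n(n-1)}\leq\int_{v_r}^{\sigma_r}(\psi_r(v)-\psi_r(\sigma_r))\Bigl(v+\frac{t+3\gamma}{Rt}\Bigr)^{n-2}dv+o(1).$$
By \eqref{scaled}, the range $v\leq\epsilon$ contributes at most $\epsilon^{n-2}+o(1)$. On the range $v\geq\epsilon$, dominated convergence applies. Letting $r\to\infty$ and then $\epsilon\to0$ gives \eqref{limit}. This contradicts Lemma \ref{calculus}.
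\end{proof}

\section{Explicit examples}\label{s-examples}

Equality holds in Lemma \ref{calculus} for $\psi(v)=(1-v)_+$. In this section, we construct sheaves modeled on this function, by modifying a trivial bundle along hyperplanes with linearly increasing degrees.

Let $S_a$ denote the space of forms of degree $a$ on $\PP^{n-1}$. The next lemma is an elementary case of Fr\"oberg's conjecture; compare Nenashev \cite{Ne}.

\begin{lemma}\label{forms}
If $i\geq0$ and $a\geq R(i+n-1)$, then $r$ general forms $f_1,\dots,f_r\in S_a$ define an injective map $S_i^{\oplus r}\to S_{a+i}$.
\end{lemma}

\begin{proof}
Put $u=\dim S_i$. We have
$$\dim S_a\geq\frac{a^{n-1}}{(n-1)!}\geq\frac{r(i+n-1)^{n-1}}{(n-1)!}\geq ru.$$
Suppose that $f_1,\dots,f_k$ have been chosen, where $k<r$, and let $U=\sum_{l\leq k}S_if_l$. The variety of pairs $([g],f)\in\PP(S_i)\times S_a$ with $gf\in U$ has dimension at most $u-1+ku<\dim S_a$. Hence a general $f_{k+1}$ satisfies $S_if_{k+1}\cap U=0$.
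\end{proof}

Fix $\ell\geq1$ and general hyperplanes $V_0,\dots,V_{\ell-1}\subset\PP^n$. Put $a_i=\lceil R(i+n-1)\rceil$. Choose $r$ general forms of degree $a_i$ on each $V_i$, and let
$$E_\ell=\ker\Bigl(\OO_{\PP^n}^{\oplus r}\to\bigoplus_{i=0}^{\ell-1}\OO_{V_i}(a_i)\Bigr).$$
The target is pure of codimension one, so $E_\ell$ is reflexive. Since $r\geq2$, the map is surjective outside codimension three. If $r\geq n$, it is surjective everywhere and $E_\ell$ is a vector bundle.

\begin{proposition}\label{example}
Suppose that $\ell=1$ or $r>\ell\binom{\ell+n}n$. Then $E_\ell$ is stable, and
$$\mu(E_\ell)=-\frac\ell r,\qquad\alpha(E_\ell)=\ell,\qquad0<\delta(E_\ell)\leq\frac{R\,\ell\,(\ell+2n-1)}2.$$
\end{proposition}

\begin{proof}
We have $c_1(E_\ell)=-\ell$ and $\delta(E_\ell)=\ell^2/(2r)+\sum(a_i-\frac12)$. The bound on $\delta$ follows from $a_i<R(i+n-1)+1$, $\ell\leq r$ and $R\geq1$.

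Clearly $\OO(-\ell)^{\oplus r}\subset E_\ell$. A section of $E_\ell(\ell-1)$ restricts on $V_{\ell-1}$ to a syzygy of degree $\ell-1$ among the chosen forms. By Lemma \ref{forms}, the restriction is zero. Dividing by the equation of $V_{\ell-1}$ gives a vector of forms of degree $\ell-2$ that is a syzygy on each remaining hyperplane. Continuing in this way, we find that the section is zero. Hence $\alpha(E_\ell)=\ell$.

Suppose that $B\subset E_\ell$ has rank $0<k<r$ and degree $-e$, with $e/k\leq\ell/r$. Then $0\leq e<\ell$. Let $\overline B$ be the saturation of $B$ in $\OO^{\oplus r}$. The quotient $Q=\OO^{\oplus r}/\overline B$ is torsion-free, and its splitting type is non-negative with sum at most $e$. By Lemma \ref{upper},
$$h^0(\overline B)\geq r-h^0(Q)\geq k-e\binom{\ell+n}n.$$
The last number is positive. This is clear if $e=0$. Otherwise $\ell>1$, and it follows from $k\geq er/\ell$.

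The torsion sheaf $\overline B/B$ has degree at most $e<\ell$, so its support does not contain some $V_i$. The map $\overline B\to\OO_{V_i}(a_i)$ factors through $\overline B/B$, and hence is zero. A non-zero section of $\overline B$ is then a linear relation among the $r$ forms on $V_i$. This contradicts Lemma \ref{forms}.
\end{proof}

\begin{theorem}\label{sharp}
For all $n\geq3$ and $r\geq2$, we have $r^{1/(n-1)}\kappa(n,r)\geq1/(4n)$. For every $n\geq3$,
$$\lim_{r\to\infty}r^{\frac1{n-1}}\kappa(n,r)=2.$$
The limit is the same if the supremum is taken only over vector bundles.
\end{theorem}

\begin{proof}
Under the hypotheses of Proposition \ref{example},
$$R\,\kappa(n,r)\geq\frac{2\ell}{\ell+2n-1}\Bigl(1-\frac1r\Bigr)^2.$$
Taking $\ell=1$ gives the first assertion. Letting $r\to\infty$ and then $\ell\to\infty$ shows that the lower limit is at least $2$, already for vector bundles. Theorem \ref{limsup} gives the opposite inequality.
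\end{proof}

\begin{remark}\label{rr}
Take $n=3$, $r\geq3$ and $\ell=1$, and replace $a_0$ by a large integer $a$. The same proof gives a stable bundle with $\alpha=1$, $\delta\sim a$ and $\ch_3\sim-a^2/2$. Its Hilbert polynomial is negative from $t=1$ until $t$ is about $(3\delta^2/r)^{1/3}$. Thus the sections in Theorem \ref{main} cannot in general be detected by the Euler characteristic of $E$ itself.
\end{remark}

\end{document}
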